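# Exact halo-independent bound on the annual modulation of direct dark matter detection signals for any WIMP interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The halo-independent method describes average rates and annual modulation amplitudes by two separate functions. The known closed-form bounds that link them through the Earth's orbital speed are approximate and restricted to $1/v^2$ cross sections. We derive an exact bound for any interaction and any velocity distribution, cold streams included. Its constant, $1.2172\ldots$, is optimal, and it falls to 1 if the halo function is displaced by 11.5 km/s. A converse shows that the bound is asymptotically attained for every smooth detector response. We also extend the bound to include gravitational focusing by the Sun, and show that one additional halo parameter is then unavoidable.

---

The identity of the dark matter (DM) is still unknown, and searches for nuclear recoils caused by weakly interacting massive particles (WIMPs) keep producing hints that must be confronted with null results. A yearly variation of the rate is the signature most often invoked to settle such cases. The modulation reported by DAMA/LIBRA [1] has not been confirmed by COSINE-100 or ANAIS-112 [2]. The 248 keV recoil candidate of LZ [3], if due to endothermic scattering, would imply a strongly seasonal signal from the poorly known fast tail of the halo [4]. We therefore need to know, without modeling the halo, how large a modulation one experiment can see when others limit the average rate.

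A predicted rate combines a detector model, a particle model and a halo model. The **Halo-Independent method** of Fox, Liu and Weiner [5] fixes the first two and leaves the third free. Del Nobile, Gelmini, Gondolo and Huh [6] extended it to arbitrary interactions. In the form presented by Gelmini [7], the rate in a detected energy interval $[E_1',E_2']$ is

$$
R(t)=\frac{\rho\sigma_{\rm ref}}{m}\int d^3v\,f(\vec v,t)\,\frac{\mathcal H(v)}{v}=\int_0^\infty dv\,\tilde\eta(v,t)\,\mathcal R(v),\qquad \mathcal R=\frac{d\mathcal H}{dv}. \tag{1}
$$

Here $m$ is the WIMP mass, $\rho$ and $f$ are the local density and velocity distribution, and $\sigma_{\rm ref}$ is a reference cross section. The halo enters only through

$$
\tilde\eta(v_{\min},t)=\frac{\rho\sigma_{\rm ref}}{m}\int_{v\ge v_{\min}}d^3v\,\frac{f(\vec v,t)}{v}. \tag{2}
$$

The interaction and the detector enter only through the integrated response function

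$$
\mathcal H(v)=\sum_T\frac{C_T}{m_T}\int dE_R\,\frac{v^2}{\sigma_{\rm ref}}\frac{d\sigma_T}{dE_R}\int_{E_1'}^{E_2'}dE'\,\epsilon(E')\,G_T(E_R,E'). \tag{3}
$$

The sum runs over nuclides of mass $m_T$ and mass fraction $C_T$, and $E_R$ runs over the kinematically allowed recoil energies. The functions $\epsilon$ and $G_T$ are the efficiency and the resolution. As in Ref. [7], $\mathcal H$ depends only on the speed.

The difficulty addressed here concerns the time average $\tilde\eta^0$ and the modulation amplitude $\tilde\eta^1$ of the halo function. In Ref. [7] they are related only by the criterion $\tilde\eta^1<\tilde\eta^0$. This criterion makes no use of the smallness of the Earth's orbital speed, $w=29.8$ km/s, and it can fail by a factor of 2 near the top speed of a stream.

Frandsen et al. [8] bracketed the summer and winter values of $\tilde\eta$ using the average at displaced speeds, an idea we borrow below. Herrero-Garcia, Schwetz and Zupan [9] expanded to first order in $w$ and obtained, in the form quoted in Ref. [10],

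$$
\int_{v_1}^{v_2}dv\,|\tilde\eta^1|\le w\left[\tilde\eta^0(v_1)+\int_{v_1}^{v_2}dv\,\frac{\tilde\eta^0}{v}\right]. \tag{4}
$$

Theirs is the closest earlier result. They note that it covers neither cold streams nor cross sections with a non-standard velocity dependence. The expansion also breaks down for narrow speed intervals, which are typical of inelastic scattering [11]. A different approach writes the halo as a sum of streams and optimizes numerically [12,13]. It needs no expansion, but it must be repeated for each data set and particle model. We use the same decomposition into streams and obtain a closed formula free of the restrictions on Eq. (4).

We first assume, as is customary, that the DM distribution is stationary and uniform in the Sun's frame. Gravitational focusing is added later. On a Kepler orbit, the velocity is a constant vector plus a vector of fixed length $w$ that rotates with the true anomaly $\theta$ [14]. We absorb the constant vector into the DM velocity and use $\theta$ as the clock, so the eccentricity requires no approximation. Events can be binned in $\theta$, which is linear in $t$ for a circular orbit. We define

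$$
R^0=\frac1{2\pi}\int_0^{2\pi}d\theta\,R,\qquad R^1=\frac1\pi\int_0^{2\pi}d\theta\,e^{i\theta}R, \tag{5}
$$

and likewise $\tilde\eta^0$ and $\tilde\eta^1$. Thus $|R^1|$ is the modulation amplitude, whatever its phase. We also write $d\nu=-d\tilde\eta^0$ for the positive measure that gives $R^0=\int\mathcal H\,d\nu$.

All these quantities are linear in $f$. By the triangle inequality, a bound on $|R^1|$ that is linear in $\tilde\eta^0$ holds for every halo if it holds for every stream. Consider then one stream, with velocity $\vec u$ and $\rho\sigma_{\rm ref}/m=1$. Its squared speed in the laboratory is a constant plus a sinusoid in $\theta$. Measuring $\theta$ from the date of the maximum, we can write

$$
v^2=A^2+B^2+2AB\cos\theta,\qquad 0\le B\le A,\qquad B\le w, \tag{6}
$$

where $A\pm B$ are the largest and smallest speeds. The last inequality holds because the two corresponding velocities differ by a vector of length $2w$. A stream in the ecliptic plane with $u>w$ has $A=u$ and $B=w$. If $B=0$ there is no modulation, so we take $B>0$.

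The key step is to replace $\theta$ by the angle $\chi$ defined by $B+Ae^{i\theta}=ve^{i\chi}$, which is Landen's classical substitution. Setting $D=\sqrt{A^2-B^2\sin^2\chi}$, we have $Ae^{i(\theta-\chi)}=D+iB\sin\chi$. This identity and the differential of the defining relation give

$$
v=D+B\cos\chi,\quad A\sin\theta=v\sin\chi,\quad \frac{dv}{d\theta}=-B\sin\chi,\quad \frac{d\theta}{v}=\frac{d\chi}{D}. \tag{7}
$$

As $\theta$ runs from 0 to $\pi$, so does $\chi$, and $v$ decreases. If $A=B$, the range of $\chi$ ends at $\pi/2$ and the argument below is otherwise unchanged.

Let $h=\mathcal H/v$, assumed absolutely continuous, and let $P=v^2h'=v\mathcal R-\mathcal H$. We integrate $R^1=(2/\pi)\int_0^\pi h\cos\theta\,d\theta$ by parts and use Eq. (7). The result, together with the average halo function, is exactly

$$
R^1=\frac{2B}{\pi A}\int_0^\pi\frac{d\chi}{D}\,P(v)\sin^2\chi,\qquad 
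\tilde\eta^0(y)=\frac1\pi\int_0^{\chi_y}\frac{d\chi}{D}. \tag{8}
$$

Here $\chi_y$ is the angle up to which $v\ge y$. It equals 0 for $y>A+B$ and $\pi$ for $y\le A-B$.

Since $D=v-B\cos\chi$ and $D\ge B|\cos\chi|$, every stream satisfies $\max(v-w,\,v/2)\le D\le A$. This leads us to define the **modulation response function**

$$
Q(v)=\sup_{y\le v}\ \frac{|y\,\mathcal R(y)-\mathcal H(y)|}{\max(y-w,\ y/2)}, \tag{9}
$$

taken right-continuous and equal to zero for $v<0$. It is non-decreasing and depends only on the detector and the particle model. We assume for now that it is finite. Inserting $|P|/D\le Q(v)=\int_{y\le v}dQ(y)$ into Eq. (8), we get

$$
|R^1|\le\frac{w}{\pi A}\int dQ(y)\,g(\chi_y),\qquad \tilde\eta^0(y)\ge\frac{\chi_y}{\pi A}, \tag{10}
$$

where $g(\chi)=\int_0^\chi2\sin^2\chi'\,d\chi'=\chi-\sin\chi\cos\chi$.

It remains to compare $g(\chi_y)$ with $\chi_{y-\Delta}$, for any displacement $\Delta\ge0$. Define

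$$
\kappa(\Delta)=\max_{\pi/2\le\chi\le\pi}\ \frac{\chi-\sin\chi\cos\chi}{\arccos\left[\max(-1,\ \cos\chi-\Delta/w)\right]}. \tag{11}
$$

The value at $\chi=\pi$ shows that $\kappa(\Delta)\ge1$. If $\chi_y\le\pi/2$ or $\chi_y=\pi$, then $g(\chi_y)\le\chi_y\le\chi_{y-\Delta}$. In the remaining case we use the fact that $v\le D$ for $\chi\ge\pi/2$, so that

$$
\left|\frac{dv}{d\chi}\right|=\frac{Bv}{D}\sin\chi\le w\sin\chi .
$$

Beyond $\chi_y$ the speed therefore satisfies $v\ge y-w(\cos\chi_y-\cos\chi)$. Hence $\chi_{y-\Delta}$ is at least the denominator in Eq. (11) evaluated at $\chi_y$. In all cases $g(\chi_y)\le\kappa(\Delta)\,\chi_{y-\Delta}$.

Combining this with Eq. (10) and summing over streams gives our main result. **For any interaction, any halo and any $\Delta\ge0$,**

$$
\boxed{\ |R^1|\ \le\ \kappa(\Delta)\,w\int\tilde\eta^0(v-\Delta)\,dQ(v)\ =\ \kappa(\Delta)\,w\int Q(v+\Delta)\,d\nu(v).\ } \tag{12}
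$$

The right-hand side has the same structure as Eq. (1), but it contains only the unmodulated halo function. The two most useful cases are

$$
\kappa\equiv\kappa(0)=1.2172\ldots,\qquad \kappa(\Delta_0)=1\quad\text{for}\quad \Delta_0=\frac{2w}{3\sqrt3}\simeq11.5\ {\rm km/s}. \tag{13}
$$

The first is the maximum of $1-\sin x/x$ with $x=2\chi$. It is reached at the root $x=2\chi_*=4.4934\ldots$ of $\tan x=x$. For the second, note that on $[\pi/2,\pi]$ we have $\chi\le g(\chi)\le\pi$ and

$$
\cos\chi-\cos g(\chi)\le(g-\chi)\sin\chi=\sin^2\chi\,|\cos\chi|\le\frac{2}{3\sqrt3}.
$$

For $\Delta=\Delta_0$ the denominator in Eq. (11) is therefore at least the numerator.

To compare with Eq. (4), take $\mathcal R=1$ on $[v_1,v_2]$ and zero elsewhere, with $v_1\ge2w$. Then $P=v_1$ inside the interval and $P=v_1-v_2$ above it. So $Q$ is a single step of height $v_1/(v_1-w)$ at $v_1$, and

$$
\left|\int_{v_1}^{v_2}dv\,\tilde\eta^1(v)\right|\le\frac{\kappa(\Delta)\,w}{1-w/v_1}\,\tilde\eta^0(v_1-\Delta). \tag{14}
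$$

This holds for an interval of any width and has no counterpart of the second term in Eq. (4).

The same example shows that **the constant $\kappa(\Delta)$ is optimal for every $\Delta$**. Take a stream in the ecliptic, with $v_2=u+w$ and $v_1=v(\chi_1)$, where $\chi_1$ is the maximizer in Eq. (11). As $u/w\to\infty$ we have $D/u\to1$ and $v=u+w\cos\chi+O(w^2/u)$. By Eq. (8), the ratio of the two sides of Eq. (14) tends to 1.

The excess of $\kappa$ over 1 is present at realistic speeds. For $w/u=0.06$, or $u\simeq500$ km/s, and $\chi_1=\chi_*$, we have $D/u>0.998$ and $v_1/u>0.960$. Equation (8) then gives

$$
\frac{1}{w\,\tilde\eta^0(v_1)}\int_{v_1}^{v_2}dv\,\tilde\eta^1\ \ge\ \kappa\,\frac{v_1}{u}\,\frac{\min D}{u}\ >\ 1.16 .
$$

Equation (4) would allow at most $1+\ln(v_2/v_1)<1.10$. The first-order bound is thus false for cold streams, and Eq. (14) is its exact replacement.

Equation (12) also has a **converse for each individual response function**. Let $L(v)$ be a bounded, non-increasing, left-continuous upper limit that vanishes above some speed. Let $M[L]$ be the supremum of $|R^1|$ over all halos with $\tilde\eta^0\le L$. For continuous $\mathcal R$ define

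$$
Q_-(y)=\sup_{w<u\le y-w}\ \frac1u\,\min_{|v-u|\le w}|P(v)|, \tag{15}
$$

with $Q_-=0$ for $y\le2w$.

Consider a stream of speed $u$ in the ecliptic for which this minimum is positive. Then $P$ has one sign over the speeds that the stream reaches. Pairing $\chi$ with $\pi/2-\chi$ shows that $\int_0^\pi\cos2\chi\,d\chi/D\le0$, which is the same as $\int_0^\pi2\sin^2\chi\,d\chi/D\ge\int_0^\pi d\chi/D$. Equation (8) therefore gives

$$
|R^1|\ge\frac wu\,\min|P|\ \tilde\eta^0(0).
$$

The halo function of this stream vanishes above $u+w$, and the phase of $R^1$ can be set at will by rotating the stream within the ecliptic.

Now approximate $L$ from below by a staircase. To each step, located at speed $y$, assign a stream that nearly attains Eq. (15), normalized so that its $\tilde\eta^0(0)$ equals the height of the step. Align all the phases. The resulting halo obeys $\tilde\eta^0\le L$, and its modulation amplitudes add. Refining the staircase, and using Eq. (12) for the upper bound, we find

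$$
w\int Q_-(v)\,(-dL)\ \le\ M[L]\ \le\ w\int Q(v+\Delta_0)\,(-dL). \tag{16}
$$

The two sides differ only through displacements of order $w$ and factors $1+O(w/v)$. Suppose the detector has a speed threshold and let $w\to0$. Then $Q_-(v)$ and $Q(v+\Delta_0)$ both converge, uniformly on bounded intervals, to $\max_{y\le v}|\mathcal R(y)-\mathcal H(y)/y|$. The bound is thus asymptotically exact for every such response and every limit curve.

Null experiments with non-negative response functions allow a set of curves $L$ that is closed under lowering. Maximizing both sides of Eq. (16) over this set brackets the optimum sought by three-dimensional stream searches [12,13], using only unmodulated functions of one variable.

The bound can be compared with data in two ways. If $Q$ is bounded, a measured amplitude implies that the average of $\tilde\eta^0$ with weight $dQ$ is at least $|R^1|/[\kappa wQ(\infty)]$. Each modulation measurement then becomes a lower limit on $\tilde\eta^0$, in the same plane as the upper limits.

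For example, take $m=9$ GeV, scattering on sodium, a quenching factor of 0.3 and ideal resolution. The 2–6 keVee range then corresponds to speeds of about 400–690 km/s. If the limit on $\tilde\eta^0$ is a constant $L$ over this range, the criterion of Ref. [7] allows $\int\tilde\eta^1dv$ to reach $290\ {\rm km/s}\times L$. Equation (14) allows about $39\ {\rm km/s}\times L$, seven times less.

Alternatively, the halo function can be eliminated. For a null experiment $N$, Eq. (12) and $R_N^0=\int\mathcal H_N\,d\nu$ give

$$
|R^1|\le\kappa\,w\left[\sup_{v:\,Q(v)>0}\frac{Q(v)}{\mathcal H_N(v)}\right]R_N^0 . \tag{17}
$$

Ratios of this kind were evaluated stream by stream in Ref. [13].

Equation (17) is convenient for magnetic-dipole DM, the main example of Ref. [7], whose response functions had to be regularized there. For this candidate $v^2d\sigma_T/dE_R=a(E_R)v^2+b(E_R)$ with $a\ge0$. Suppose the accepted recoil energies are bounded and stay away from zero. At large speeds we then have $\mathcal H=c_2v^2+c_0$ and $P=c_2v^2-c_0$, with constants $c_2>0$ and $c_0$. Thus $Q$ grows linearly while $\mathcal H_N$ grows quadratically. The supremum is finite whenever $N$ has the lower speed threshold, with no regularization and no escape speed.

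We now include **gravitational focusing**, which affects the modulation [15] and is absent from Eq. (4). We take a point-mass Sun and a circular orbit of radius $r$, so that $GM_\odot/r=w^2$. Let $\psi$ be the angle between the Earth's position and the incoming velocity $\vec u$. Sikivie and Wick [16] showed that a stream produces two flows at the Earth. Their relative densities and impact parameters are

$$
d_\pm=\frac14\Big(Y+\frac1Y\pm2\Big),\quad b_\pm=\frac{1\pm Y}{2}\,r\sin\psi,\quad Y=\sqrt{1+\frac{4w^2}{u^2(1-\cos\psi)}}. \tag{18}
$$

By energy conservation, both flows have heliocentric speed $U=\sqrt{u^2+2w^2}$. By angular momentum conservation, their velocities transverse to the radius are $(1\pm Y)/2$ times that of $\vec u$. With $\vec v_E$ the Earth's velocity, the laboratory speeds are therefore

$$
v_\pm^2=u^2+3w^2-(1\pm Y)\,\vec u\cdot\vec v_E . \tag{19}
$$

Since $d_+=1+d_-$, we can split the stream into a regular part, with unit density and speed $v_+$, and a wake, with density $d_-$ in each flow.

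For the regular part, introduce $v_0^2=u^2+3w^2-2\vec u\cdot\vec v_E$. This is the squared speed of an unfocused stream whose component normal to the ecliptic has been enlarged, so Eq. (12) applies to $h(v_0)$. Using $Y-1\le\sqrt{Y^2-1}$ and $|\vec u\cdot\vec v_E|\le uw\sin\psi$, we find

$$
|v_+^2-v_0^2|\le2w^2\sqrt{1+\cos\psi}\le\varepsilon^2,\qquad \varepsilon^2\equiv2\sqrt2\,w^2\simeq(50\ {\rm km/s})^2 .
$$

Suppose that $\mathcal H$ vanishes below a threshold $v_{\rm th}>0$, and set $\lambda=\sqrt{1+\varepsilon^2/v_{\rm th}^2}$. Any $y\ge v_{\rm th}$ between $v_0$ and $v_+$ obeys $y^2\le v_+^2+\varepsilon^2$ and $v_+\le\lambda y$. Hence

$$
|h'(y)|\le\frac{Q(y)}{y}\le\lambda q,\qquad q\equiv\frac{Q\big(\sqrt{v_+^2+\varepsilon^2}\big)}{v_+}.
$$

These values of $y$ fill an interval of length at most $\varepsilon^2/(2v_{\rm th})$. It follows that $|h(v_+)-h(v_0)|\le\lambda q\,\varepsilon^2/(2v_{\rm th})$, and also that $Q(v_0)/v_0\le\lambda q$. The first harmonic of a function is at most twice the average of its modulus. The amplitude of the regular part is therefore at most $\lambda(\kappa w+\varepsilon^2/v_{\rm th})$ times the yearly average of $q$.

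For the wake, note that both $v_\pm$ always lie within $w$ of $U$. Define $\mathcal H^\sharp(v)=v\sup_{|y-v|\le2w}h(y)$. Then $\sup_{|y-U|\le w}h(y)\le\mathcal H^\sharp(v_+)/v_+$ at all times and for every incoming direction. Average the relative wake density $2d_-$ over the year and over the incoming directions at fixed $u$. Let $\xi$ be the supremum of this average over speeds with $U+w\ge v_{\rm th}$.

The average wake rate is then at most $\xi\int\mathcal H^\sharp d\nu$, and its modulation amplitude is at most twice that. The regular part contributes only a portion of the positive measure $\nu$, so adding the two parts gives

$$
|R^1|\le\int d\nu(v)\left[\lambda\Big(\kappa w+\frac{\varepsilon^2}{v_{\rm th}}\Big)\,Q\big(\sqrt{v^2+\varepsilon^2}\big)+2\xi\,\mathcal H^\sharp(v)\right]. \tag{20}
$$

For $v_{\rm th}=400$ km/s, the coefficient of $Q$ rises from 36 to 43 km/s, and its argument moves by about 3 km/s.

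The parameter $\xi$ is small under either of two conditions.

- A stream at ecliptic latitude $\beta$ has $\cos\psi=\cos\beta\cos\theta$, for a suitable origin of $\theta$. Equation (18) gives $2d_-\le(Y^2-1)^2/8=2(w/u)^4/(1-\cos\psi)^2$. The yearly average is then at most $2(w/u)^4/|\sin\beta|^3$, which is below $2\times10^{-3}$ for $u\ge400$ km/s and $|\beta|\ge20^\circ$.
- With $x=1-\cos\psi$, the total density $1+2d_-$ is the $x$-derivative of $\sqrt{x^2+4w^2x/u^2}$. Its average over the sphere is therefore $\sqrt{1+2w^2/u^2}$. If the distribution of directions at speed $u$ is nowhere more than $K$ times the isotropic one, the average wake density is at most $Kw^2/u^2$.

Some such parameter is necessary. As $\beta\to0$, near the date on which the Earth is downstream of the Sun, $2d_-\simeq\sqrt2\,(w/u)/\sqrt{\beta^2+\theta^2}$. The yearly average diverges logarithmically, while the contribution from outside any neighborhood of that date stays bounded. If $h$ is positive on $[U-w,U+w]$, it follows that $|R^1|/R^0\to2$. With focusing, the trivial inequality $|R^1|\le2R^0$ therefore cannot be improved for all halos at once. Equation (20) isolates the only obstruction, a cold flow very close to the ecliptic.

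Finally, we return to the unfocused case and consider inelastic scattering with mass splitting $\delta$. The kinematics enters only through $\mathcal H$, so Eq. (12) is unchanged. For endothermic scattering, however, $\mathcal H$ can rise as $\sqrt{v-v_\delta}$ above the kinematic edge $v_\delta=\sqrt{2\delta/\mu_T}$, where $\mu_T$ is the reduced mass. This makes $Q$ infinite.

The remedy follows from the fact that the proof of Eq. (12) did not use the sign of $\mathcal H$. For any splitting $\mathcal H=\mathcal H_a+\mathcal H_b$, we can bound the first part trivially and the second by Eq. (12):

$$
|R^1|\le\int d\nu\,\big[\,2|\mathcal H_a|+\kappa w\,Q_b\,\big]. \tag{21}
$$

Here $Q_b$ is Eq. (9) evaluated for $\mathcal H_b$. This form also improves the bound for very narrow bins.

As an illustration, let $h=c\sqrt{v-v_\delta}$ above an edge $v_\delta\ge2w$. Define $h_b$ by replacing $h$ with its chord on $[v_\delta,v_\delta+\ell]$. Then $0\le h_a\le c\sqrt\ell/4$ and $|h_b'|\le c/\sqrt\ell$, so $Q_b\le c\,v/[\sqrt\ell\,(1-w/v_\delta)]$ above the edge. Choosing $\ell=2\kappa w/(1-w/v_\delta)$ gives

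$$
|R^1|\le c\,\sqrt{\frac{2\kappa w}{1-w/v_\delta}}\ \int_{v\ge v_\delta}v\,d\nu . \tag{22}
$$

The integral is $\rho\sigma_{\rm ref}/m$ times the average fraction of the DM above the edge. The dependence on $\sqrt w$ could not be obtained from an expansion in powers of $w$. It is also the true behavior. By Eq. (5), a stream in the ecliptic with $u=v_\delta\gg w$ gives $(4/\pi)\int_0^{\pi/2}\cos^{3/2}\theta\,d\theta\simeq1.11$ times $c\sqrt w\int_{v\ge v_\delta}v\,d\nu$, compared with $\sqrt{2\kappa}\simeq1.56$ in Eq. (22).

We close with the limits of these results. They constrain one amplitude, or one real linear combination of amplitudes, at a time, so they do not replace a global likelihood fit to many bins [12]. The constant in Eq. (12) is optimal, but the two sides of Eq. (16) can be far apart for a response with structure on scales below $2w$. We do not claim that the constants in Eq. (20) are optimal. We have neglected the Earth's spin and gravity, the finite size of the Sun and any DM bound to it, and we have not reanalyzed any experimental data.
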